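\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tail}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Persistent random walks: recurrence \emph{versus} transience\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

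\noindent\rule{\linewidth}{.5pt}

\medskip\noindent
{\small{\bf Abstract}\; We determine the type of persistent random walks in every dimension, with no symmetry and no moment assumption. The runs of the walker may point in arbitrary directions and are driven by an internal Markov chain, which is finite or satisfies a uniform renewal hypothesis. This covers the walks built from combs with any finite number of branches, and from combs with grafts of bounded height. The type depends only on the stationary law of one run. On the line, the criterion of Cénac, de Loynes, Le Ny and Offret remains valid in this generality. In the plane, recurrence is equivalent to the divergence of a Chung--Fuchs integral weighted by a truncated mean of the runs. In dimension three and higher, the walk is always transient. In particular, the broken line of any genuinely three-dimensional random walk goes to infinity. For monotone persistence laws the planar criterion becomes an explicit series. We use it to show that, unlike on the line, changing one transition probability can change the type even when all the persistence times have infinite mean.}

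\medskip\noindent
{\small{\bf Key words}\; Persistent random walk . Variable length Markov chain . Directionally reinforced random walk . Lévy walk . Polygonal recurrence . Concentration function}

\medskip\noindent
{\small{\bf Mathematics Subject Classification}\; 60G50 . 60K15 . 60G17 . 60E10}

\noindent\rule{\linewidth}{.5pt}

\tableofcontents

\section{Introduction}

A random walk $S_n=X_1+\cdots+X_n$ is called persistent when its increments have a memory, so that the walker tends to move along straight runs. If the probability of turning depends on the age of the current run, these runs may have infinite mean. The walker can then pass near the origin infinitely often although the points where it turns go to infinity, and the classical recurrence criteria do not apply.

Cénac, de Loynes, Le Ny and Offret \cite{CLLO} solved the type problem on $\Z$ for walks whose rises and descents are independent. They named anisotropic walks in higher dimension as the next case to be understood. The present paper extends their classification to all dimensions and to dependent runs.

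\subsection{VLMC and sequences of runs}

Let $\mathcal A\subset\R^d\setminus\{0\}$ be a finite alphabet. In a Variable Length Markov Chain (VLMC), the law of the next letter is determined by a suffix of the past, called its context. For a \emph{comb}, the context consists of the current block of identical letters together with the letter preceding that block. The double comb of \cite{CLLO} has $\mathcal A=\{\pm1\}$, and the quadruple comb of \cite{CLOR} has $\mathcal A=\{\pm e_1,\pm e_2\}$. A maximal block of $n$ letters $\ell$ is a \emph{run}, which we identify with the vector $n\ell$.

We work directly with the runs, in the framework of Markov Lévy walks of \cite{CLOR}. Let $(\xi_n)_{n\ge0}$ take values in a countable set $\mathcal S$, and let $(Z_n)_{n\ge1}$ take values in $\R^d$. Given the past up to index $n$, the law of $(\xi_{n+1},Z_{n+1})$ depends only on $\xi_n$. The persistent random walk $\{S_t\}_{t\ge0}$ starts from $0$ and follows, at unit speed, the broken line with vertices $Z_1+\cdots+Z_n$. It is said to be \emph{recurrent} if $\liminf|S_t|<\infty$ \emph{a.s.}, and \emph{transient} if $|S_t|\to\infty$ \emph{a.s.} When $\mathcal S$ is a single point, these are the polygonal recurrence and transience of a classical random walk \cite{SW}.

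\subsection{Overview of the results}

Let $\nu$ be the stationary law of one run, write $\br z:=1+|z|$, and set
\begin{equation}\label{psiW}
\psi(\theta):=\int(1-e^{i\theta\cdot z})\,\nu(dz)
\quad\mbox{and}\quad
W(\theta):=\int_{|\theta\cdot z|\le1}\br z\,\nu(dz).
\end{equation}
We prove the following under Assumption \ref{A}, which holds for every genuinely $d$-dimensional walk with a finite irreducible internal chain.
\begin{enumerate}
\item For $d=1$, the criteria of \cite[Proposition 3.1 and Theorem 3.2]{CLLO} hold with the laws of rises and descents replaced by the two halves of $\nu$ (Theorem \ref{line}).
\item For $d=2$, the walk is recurrent if
\begin{equation}\label{I}
\mathcal I:=\int_{|\theta|\le\varepsilon}W(\theta)\,\re\frac1{\psi(\theta)}\,d\theta
\end{equation}
is infinite, and transient otherwise (Theorem \ref{plane}). Here $\varepsilon>0$ is any small enough number.
\item For $d\ge3$, the walk is transient (Theorem \ref{space}).
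\end{enumerate}
The planar criterion is the main result. To illustrate it, consider a directionally reinforced random walk on $\Z^2$ whose persistence time $\tau$ has non-increasing masses. Then
\[
S\mbox{ is recurrent}\iff\sum_{n\ge1}\frac{\E[\tau\wedge n]}{n\,\E[(\tau\wedge n)^2]}=\infty .
\]

The difficulty comes from the lack of symmetry. A run $z$ passes near the origin when it starts near the segment $[-z,0]$, whereas Fourier analysis with positive kernels only estimates the visits to $[-z,z]$. On the line the difference is essential, since the walk may drift to $+\infty$. We show that in the plane it costs only a constant factor and a summable error (Lemma \ref{onesided}).

\subsection{Related results}

Directionally Reinforced Random Walks (DRRW) were introduced by Mauldin, Monticino and von Weizsäcker \cite{MMW}. Their persistence times are \emph{i.i.d.}, and each new direction is uniform among the other coordinate directions. Siegmund-Schultze and von Weizsäcker proved that DRRW are transient for $d\ge3$, and that three-dimensional random walks \emph{with independent coordinates} are polygonally transient \cite[Theorems 1 and 2]{SW}. Theorem \ref{space} removes the symmetry from the first statement and the independence from the second.

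The closest work in the plane is that of Cénac, de Loynes, Offret and Rousselle \cite{CLOR}, surveyed in \cite{CCPP}. For general Markov Lévy walks they prove a zero-one law and, under spectral and sector conditions, a Fourier criterion for the walk observed at its turns. For $S$ itself this gives only a sufficient condition of recurrence. They obtain necessary and sufficient conditions for generalized DRRW, whose embedded walk has \emph{independent symmetric coordinates}. Theorem \ref{plane} needs none of these restrictions and applies to every quadruple comb. As far as we know, it is also new for classical random walks.

It was conjectured in \cite{MMW} that a planar DRRW is transient as soon as its embedded random walk is. This was disproved in \cite{SW} with persistence times allowed to vanish, and in \cite{CLOR} for the original model. Our criterion checks an explicit example of the same kind in a few lines.

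On the line, the basic tool is Erickson's theorem \cite{Eri}. Alsmeyer and Buckmann \cite{AB} extended it to all Markov random walks with a positive recurrent discrete driving chain, in terms of the laws of whole excursions. In this dimension our contribution is only the reduction to $\nu$.

The idea of comparing $S$ with a randomized walk having \emph{i.i.d.} runs comes from \cite[Lemma 3.3]{CLLO}, and this walk appears as a first approximation in \cite{CLOR}. We also borrow Esseen's use of Jensen's inequality for concentration functions \cite{Ess}, the second moment method of Kochen and Stone \cite{KS}, and an inequality of Vapnik and Chervonenkis \cite{AST,BBL}.

\subsection{Outline of the article}

Section \ref{settings} states the hypotheses and cuts the path into independent cycles. Section \ref{type} proves the three criteria, which are collected in Table \ref{table}. Section \ref{perturb} turns the planar criterion into a series and studies its stability.

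\section{Settings and assumptions}\label{settings}

Throughout, $B$ is the closed unit ball and $\PP_i$ is the law given $\xi_0=i$. The letters $c,C$ denote positive constants which may depend on the model and change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$.

\subsection{Renewal hypothesis}

Fix a state $o$, and put $\sigma:=\inf\{n\ge1:\xi_n=o\}$ and $Y:=Z_1+\cdots+Z_\sigma$.

\begin{ass}[renewal, domination and dimension]\label{A}
The chain $\xi$ is irreducible, and:
\begin{enumerate}
\item[(A1)] there are $n_0,\rho_0,\delta>0$ such that $\PP_i(\sigma\le n_0,\ |Z_1|+\cdots+|Z_\sigma|\le\rho_0)\ge\delta$ for all $i\in\mathcal S$;
\item[(A2)] there are a finite set $F\subset\mathcal S$ and $\kappa>0$ such that $\PP_i(Z_1\in\cdot)\le\kappa\sum_{j\in F}\PP_j(Z_1\in\cdot)$ for all $i\in\mathcal S$;
\item[(A3)] under $\PP_o$, the support of $Y$ spans $\R^d$.
\end{enumerate}
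\end{ass}

Conditions (A1) and (A2) are automatic when $\mathcal S$ is finite. Condition (A3) only fixes the dimension. Indeed, let $L$ be the linear span of the support of $Y$. By (A1), the path stays within distance $\rho_0$ of $L$. Hence it is bounded if $L=\{0\}$, and otherwise it has the same type as its projection on $L$, which satisfies Assumption \ref{A} in $L$.

\subsubsection*{Examples of admissible context trees}

{\it
Consider a comb whose runs are a.s. finite, and graft on its leaves arbitrary trees of height at most $h$. The law of a run and of the letter following it is determined by its first letter and the $h+1$ preceding ones. These letters form a finite internal chain, so (A1) and (A2) hold on each of its closed irreducible classes.

Grafts of infinite height are also possible. Let the state consist of the last $p$ runs and the first letter $\ell$ of the next run. Suppose that this run has $n$ letters and is followed by $\ell'$ with a probability comparable, uniformly, to $Q_\ell(n,\ell')$, where $Q$ describes a comb whose directions form an irreducible chain. Keep only the states which are possible under $Q$. Then (A2) holds with one state in $F$ for each $\ell$. To get (A1), prescribe for each $\ell$ one possible finite sequence of runs which starts with $\ell$ and ends with the word $o$.}

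\begin{rem}
Some restriction on the dependence is necessary. On $\Z$, take i.i.d. non-integrable rises $\tau_n\ge2$, each followed by a descent of length $\tau_n-1$. Then $S_t\to\infty$. However, the integrals $J_\pm$ in \eqref{J} are comparable, hence both infinite by Erickson's theorem.
\end{rem}

\subsection{Cycles and embedded random walk}

By (A1), $\PP_i(\sigma>kn_0)\le(1-\delta)^k$ for all $i$ and $k$. Thus $\xi$ has an invariant probability $\pi$, and we define
\[
\nu:=\sum_{i\in\mathcal S}\pi(i)\,\PP_i(Z_1\in\cdot).
\]
A finite initial piece of path does not affect the type, so we take $\PP=\PP_o$. The returns to $o$ cut the sequence of runs into \emph{i.i.d.} cycles distributed as $(Z_1,\dots,Z_\sigma)$. The cycle representation of $\pi$ gives, for $f\ge0$,
\begin{equation}\label{occ}
\E\Big[\sum_{k=1}^\sigma f(Z_k)\Big]=\E[\sigma]\,\nu(f).
\end{equation}

Given $\rho>0$, call a cycle \emph{simple} if one of its runs is longer than $\rho$ and the others have total length at most $\rho$. Let $Z^*$ be this long run if the cycle is simple, and $Z^*:=0$ otherwise.

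\begin{lem}[structure of a cycle]\label{cycle}
One can choose $\rho$ so that, for all $f\ge0$ and all Borel sets $A\subset\{|z|>\rho\}$,
\begin{equation}\label{cyc}
\E\Big[\sigma\sum_{k=1}^\sigma f(Z_k)\Big]\le C\nu(f)
\quad\mbox{and}\quad
\PP(Z^*\in A)\asymp\nu(A).
\end{equation}
\end{lem}

\begin{proof}
Let $\bar\nu:=\sum_{j\in F}\PP_j(Z_1\in\cdot)$. By (A2) and the positivity of $\pi$, we have $\nu\asymp\bar\nu$. The Markov property at times $k$ and $k-1$ gives
\[
\E[\sigma f(Z_k);\sigma\ge k]\le\big(k+\sup_i\E_i\sigma\big)\,\PP(\sigma\ge k)\,\kappa\,\bar\nu(f).
\]
Summing over $k$ proves the first claim.

The bound $\PP(Z^*\in A)\le C\nu(A)$ follows from \eqref{occ}. For the converse, take $\rho_1$ so large that each $j\in F\setminus\{o\}$ is reached with positive probability before time $\sigma$, along runs of total length at most $\rho_1$. Set $\rho:=\rho_0+\rho_1$. For $j\in F$, let the chain reach $j$ in this way (nothing is required if $j=o$) and then make a run in $A$. If the cycle is not yet over, let it end as in (A1). This shows that $\PP(Z^*\in A)\ge c\,\PP_j(Z_1\in A)$, and we sum over $j\in F$.
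\end{proof}

From now on we insert empty cycles, with $\sigma=0$ and $Y=Z^*=0$, so that the cycles remain \emph{i.i.d.} and each one is empty with probability $1/2$. The path $S$ is unchanged, and \eqref{occ} and \eqref{cyc} remain true. Let $Y_n$ and $Z_n^*$ refer to the $n$th cycle. The embedded random walk is
\[
M_n:=Y_1+\cdots+Y_n,
\]
and its law is denoted by $\mu_n$. Set $\Phi(\theta):=\E e^{i\theta\cdot Y}$ and $\Psi:=1-\Phi$. Because of the empty cycles, $|2\Phi-1|\le1$, whence
\begin{equation}\label{lazy}
|\Phi|^2\le\re\Phi\le e^{-\re\Psi}.
\end{equation}

\section{Recurrence and transience}\label{type}

Assumption \ref{A} is in force in the rest of the paper.

\subsection{One-dimensional case}

For $d=1$ and $x>0$, define
\begin{equation}\label{J}
\Theta_\pm(x):=\int(z^\pm\wedge x)\,\nu(dz)
\quad\mbox{and}\quad
J_\pm:=\int_{\pm z>0}\frac{|z|}{\Theta_\mp(|z|)}\,\nu(dz).
\end{equation}
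For a real random variable $X$, let $J_\pm(X)$ be the same quantities with the law of $X$ in place of $\nu$. Erickson's theorem \cite[Theorem 2 and Corollary 1]{Eri} states the following when $\E X^+=\E X^-=\infty$. At most one of $J_\pm(X)$ is finite. The random walk with increments distributed as $X$ tends to $+\infty$ if $J_-(X)<\infty$, tends to $-\infty$ if $J_+(X)<\infty$, and oscillates otherwise.

\begin{theo}[criterion on the line]\label{line}
Let $d=1$.
\begin{enumerate}
\item[1)] Suppose that $\nu(z^+)$ or $\nu(z^-)$ is finite. Then $S_t/t$ converges a.s. to $\mathbf d_S:=\nu(z)/\nu(|z|)$, read as $\pm1$ when $\nu(z^\pm)=\infty$. The walk is recurrent if and only if $\mathbf d_S=0$.
\item[2)] Suppose that both are infinite. If $J_+=\infty$, then $\limsup S_t/t=1$ a.s. If $J_-<\infty$, then $S_t\to+\infty$ a.s. The symmetric statements also hold. Thus $S$ is recurrent if $J_+=J_-=\infty$, and transient otherwise.
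\end{enumerate}
\end{theo}

For the double comb, $J_+$ and $J_-$ are exactly the series $J_{\mathtt u\mid\mathtt d}$ and $J_{\mathtt d\mid\mathtt u}$ of \cite{CLLO}.

\begin{proof}
Let $U:=\sum_{k\le\sigma}Z_k^+$ and $D:=\sum_{k\le\sigma}Z_k^-$, so that $Y=U-D$ and the cycle lasts a time $U+D$.

1) Say $\nu(z^-)<\infty$. By \eqref{occ} and the law of large numbers, the fraction of time spent descending tends to $\nu(z^-)/\nu(|z|)$. This gives the limit. If $\mathbf d_S=0$, then $Y$ is centered and non-degenerate, so $M$ oscillates.

2) Put $f_\pm(x):=x/\Theta_\pm(x)$ and $f_\pm(0):=0$. These functions are non-decreasing because $\Theta_\pm$ is concave. They are subadditive because $f_\pm(x)/x$ is non-increasing.

Assume $J_+=\infty$, fix $b\ge1$ and let $X:=U-bD$. On $\{|Z^*|>2b\rho\}$, the variable $X$ has the sign of $Z^*$ and $|X|\ge|Z^*|/2$. Hence $\E X^\pm=\infty$ by \eqref{cyc}. Moreover $\E[X^-\wedge x]\le b\,\E[\sigma]\,\Theta_-(x)$ by \eqref{occ}. Therefore
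\[
J_+(X)\ge c\,\E\big[f_-(Z^*/2);Z^*>2b\rho\big]\ge c\int_{z>2b\rho}f_-(z)\,\nu(dz)=\infty .
\]
By Erickson's theorem, $\sum_{i\le n}U_i>b\sum_{i\le n}D_i$ infinitely often. At the end of such a cycle, $S_t/t\ge(b-1)/(b+1)$. It remains to let $b\to\infty$.

Assume now $J_-<\infty$, and let $X:=Y\one_{D\le\rho}-D\one_{D>\rho}$. Then $-D\le X\le Y$, and $X\ge Z^*/2$ on $\{Z^*>2\rho\}$. Again $\E X^\pm=\infty$, and since $\nu(z>2\rho)>0$,
\[
\E[X^+\wedge x]\ge c\int_{z>2\rho}(z\wedge x)\,\nu(dz)\ge c\,\Theta_+(x)\qquad(x>0).
\]
By subadditivity and \eqref{occ}, $J_-(X)\le C\,\E f_+(D)\le CJ_-<\infty$. Thus the random walk $M'$ obtained by summing this variable over the cycles tends to $+\infty$, and $M'\le M$. During the $n$th cycle,
\[
S_t\ge M_{n-1}-D_n\ge\min(M'_{n-1}-\rho,\ M'_n),
\]
so $S_t\to+\infty$.
\end{proof}

\subsection{Randomization and concentration lemmas}

The first lemma compares $M$ with the classical random walk whose steps have law $\nu$.

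\begin{lem}[randomization]\label{random}
There is $\varepsilon\in(0,1]$ such that, for $0<|\theta|\le\varepsilon$,
\[
\re\Psi(\theta)\asymp\re\psi(\theta)\ge c|\theta|^2
\quad\mbox{and}\quad
|\Psi(\theta)|\asymp|\psi(\theta)|.
\]
In particular $\re(1/\Psi)\asymp\re(1/\psi)$ on this set.
\end{lem}

\begin{proof}
For complex numbers $u_1,\dots,u_\sigma$ of modulus one, telescoping gives
\[
\Big|1-\prod_ku_k-\sum_k(1-u_k)\Big|\le\sum_{j<k}|1-u_j|\,|1-u_k|\le\frac\sigma2\sum_k|1-u_k|^2=\sigma\sum_k(1-\re u_k).
\]
Take $u_k=e^{i\theta\cdot Z_k}$. By \eqref{occ} and \eqref{cyc},
\begin{equation}\label{close}
\big|\Psi-\E[\sigma]\,\psi\big|\le C\re\psi .
\end{equation}
By (A3), the quadratic form $\E[(\theta\cdot Y)^2;|Y|\le1/\varepsilon]$ is positive definite for small $\varepsilon$. Hence $\re\Psi\ge c|\theta|^2$ on $\varepsilon B$. On a simple cycle $|Y-Z^*|\le\rho$. Using $1-\cos(a+b)\le2(1-\cos a)+b^2$ and \eqref{cyc}, we get on $\varepsilon B$
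\[
\re\psi\le\rho^2|\theta|^2+C\,\E[1-\cos(\theta\cdot Z^*)]\le C|\theta|^2+C\re\Psi\le C\re\Psi .
\]
Together with \eqref{close}, this proves all the claims.
\end{proof}

A run $z$ sweeps the tube $T_r(z):=[0,z]+rB$. It is convenient to compare tubes with ellipsoids. Let $\Lambda_z$ be the symmetric matrix which multiplies $z$ by $\br z$ and fixes $z^\perp$, and let $E_z:=\Lambda_zB$. Then $\det\Lambda_z=\br z$, and
\begin{equation}\label{tubes}
B\subset E_z\subset T_1(z)\cup T_1(-z),\qquad T_r(z)\subset(1+r)E_z .
\end{equation}
On the Fourier side,
\begin{equation}\label{dual}
\{|\Lambda_z\theta|\le\varepsilon\}\subset\{|\theta|\le\varepsilon,\ |\theta\cdot z|\le1\}\subset\{|\Lambda_z\theta|\le2\}.
\end{equation}
Define the tail $\tail(a):=\nu(\br z\ge a)$. Since $\nu(\tail(\br z)\le u)\le u$ for every $u\ge0$, we have
\begin{equation}\label{rank}
\int_{\tail(\br z)\le u}\tail(\br z)^{-1/2}\,\nu(dz)\le2\sqrt u\qquad(0<u\le1).
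\end{equation}

Finally, fix a smooth even function $g\ge0$ supported in $B$, with $g(0)>0$ and with Fourier transform $\hat g\ge0$. The convolution square of an even bump function will do. Then $\hat g$ decreases rapidly and $\hat g\ge c$ on $B$. For $a>0$, $x\in\R^d$ and a positive definite matrix $\Lambda$, Fubini's theorem gives
\begin{equation}\label{parseval}
\E\,\hat g\big(a\Lambda^{-1}(M_n-x)\big)=a^{-d}\det\Lambda\int g(\Lambda\theta/a)\,e^{-i\theta\cdot x}\,\Phi(\theta)^n\,d\theta .
\end{equation}

\begin{lem}[concentration in ellipsoids]\label{conc}
Let $\Lambda$ be symmetric with eigenvalues $a_1\ge\cdots\ge a_d\ge1$, and set
\[
\omega_\Lambda(t):=\frac1{\sqrt{t\,\tail(a_1)}}\prod_{k=2}^d\min\Big(1,\frac{a_k}{\sqrt t}\Big).
\]
For all $t>0$, $n\ge1$, $R\ge1$ and $x\in\R^d$, with constants independent of $\Lambda$,
\begin{equation}\label{conc1}
\det\Lambda\int_{|\theta|\le\varepsilon,\,|\Lambda\theta|\le2}e^{-t\re\psi(\theta)}d\theta\le C\omega_\Lambda(t)
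\quad\mbox{and}\quad
\mu_n(x+R\Lambda B)\le C_R\,\omega_\Lambda(n).
\end{equation}
In particular,
\begin{equation}\label{conc2}
\int_{\varepsilon B}W(\theta)\,e^{-t\re\psi(\theta)}d\theta\le\frac C{t^{d/2}}
\quad\mbox{and}\quad
\mu_n(x+RE_z)\le\frac{C_R}{n^{d/2}\sqrt{\tail(\br z)}}.
\end{equation}
\end{lem}

\begin{proof}
We may suppose $\tail(a_1)>0$. Choose $\gamma>0$ with $\re\psi\ge2\gamma|\theta|^2$ on $\varepsilon B$. On the domain of integration, the integrand in \eqref{conc1} is at most $\exp(4-|\Lambda\theta|^2-\gamma t|\theta|^2-\frac t2\re\psi(\theta))$. Hence the left-hand side of the first inequality is at most
\begin{equation}\label{gauss}
C\prod_{k=1}^d\frac{a_k}{\sqrt{\gamma t+a_k^2}}\ \cdot\ \E\,e^{-\frac t2\re\psi(\zeta)},
\end{equation}
where $\zeta$ is a centered Gaussian vector with covariance $\frac12(\gamma t\,\mathrm{Id}+\Lambda^2)^{-1}$. If $a_1\le2$, it is enough to bound the expectation by one.

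Let $a_1>2$, put $\lambda:=t\tail(a_1)/2$, and let $\nu_1$ be $\nu$ conditioned on $\br y\ge a_1$. By Jensen's inequality,
\[
e^{-\frac t2\re\psi(\zeta)}\le\int e^{-\lambda(1-\cos(\zeta\cdot y))}\,\nu_1(dy).
\]
Here $|y|\ge a_1/2$, so the Gaussian variable $\zeta\cdot y$ has variance $v^2\ge a_1^2/(8(\gamma t+a_1^2))$. Its density modulo $2\pi$ is at most $C(1+1/v)$. Since $\int_{-\pi}^\pi e^{-\lambda(1-\cos u)}du\le C\lambda^{-1/2}$, the expectation in \eqref{gauss} is at most
\[
C\,\frac{\sqrt{\gamma t+a_1^2}}{a_1}\,\lambda^{-1/2}.
\]
This cancels the factor $k=1$ and proves the first inequality.

For the second one, apply \eqref{parseval} with $a=\varepsilon/R$. It gives
\[
\mu_n(x+R\Lambda B)\le C_R\det\Lambda\int_{|\Lambda\theta|\le\varepsilon}|\Phi(\theta)|^n\,d\theta ,
\]
and on this domain $|\Phi|^n\le e^{-cn\re\psi}$ by \eqref{lazy} and Lemma \ref{random}. To obtain \eqref{conc2}, take $\Lambda=\Lambda_z$. For its first part, use \eqref{dual}, integrate against $\nu(dz)$ and apply \eqref{rank} with $u=1$.
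\end{proof}

\subsection{Case of dimension three and higher}

Let $A_n(y,R)$ be the event that the path of the $n$th cycle, including its endpoints $M_{n-1}$ and $M_n$, meets $y+RB$. The $(n+1)$th cycle is independent of $M_n$, and if $Z_1,\dots,Z_\sigma$ are its runs, the $k$th one covers $M_n+Z_1+\cdots+Z_k-[0,Z_k]$. So \eqref{tubes} yields
\begin{equation}\label{union}
\PP(A_{n+1}(y,R))\le\mu_n(y+RB)+\E\Big[\sum_{k=1}^\sigma\mu_n\big(y-Z_1-\cdots-Z_k+(1+R)E_{Z_k}\big)\Big],
\end{equation}
where the first term accounts for empty cycles.

\begin{theo}[transience in space]\label{space}
For all $n\ge1$, $R\ge1$ and $y\in\R^d$, we have $\PP(A_n(y,R))\le C_R\,n^{-d/2}$. Consequently $S$ is transient whenever $d\ge3$.
\end{theo}

\begin{proof}
Insert \eqref{conc2} into \eqref{union}, then use \eqref{occ} and \eqref{rank} with $u=1$. For $d\ge3$, the Borel--Cantelli lemma shows that each ball meets only finitely many cycles.
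\end{proof}

\subsection{Planar case}

Let $d=2$. By \eqref{conc2} with $t=1$, the weight $W$ is integrable on $\varepsilon B$. As $\re(1/\psi)\le C|\theta|^{-2}$, the finiteness of the integral $\mathcal I$ in \eqref{I} is not affected when $\varepsilon$ is decreased. For $s\in[1/2,1)$, set
\[
G_s:=\sum_{n\ge0}s^n\mu_n,\qquad
h_n:=\int\mu_n(E_z)\,\nu(dz),\qquad
H(s):=\sum_{n\ge0}s^nh_n=\int G_s(E_z)\,\nu(dz).
\]
The Markov property at the first entrance in a set $A$ gives $G_s(A)\le G_s(A-A)$. Covering $x+RE_z$ by translates of $\frac12R'E_z$, we deduce that for all $R,R'>0$, uniformly in $x$, $z$ and $s$,
\begin{equation}\label{cover}
G_s(x+RE_z)\le C(1+R/R')^2\,G_s(R'E_z).
\end{equation}

\begin{lem}[Green function of the ellipses]\label{green}
The function $H$ is bounded if and only if $\mathcal I<\infty$. Likewise, $M$ is transient if and only if $\int_{\varepsilon B}\re(1/\psi)\,d\theta<\infty$.
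\end{lem}

\begin{proof}
Put $u_s:=\re(1/(1-s\Phi))\ge0$. By \eqref{cover} and the rapid decay of $\hat g$, then by \eqref{parseval}, we have for each fixed $a>0$, uniformly in $z$ and $s$,
\[
G_s(E_z)\asymp\int\hat g(a\Lambda_z^{-1}x)\,G_s(dx)=a^{-2}\br z\int g(\Lambda_z\theta/a)\,u_s(\theta)\,d\theta .
\]
Use this first with $a=\varepsilon$, and then with $a$ so large that $g\ge c$ on $(2/a)B$. In view of \eqref{dual},
\begin{equation}\label{GH}
G_s(E_z)\asymp\br z\int_{|\theta|\le\varepsilon,\,|\theta\cdot z|\le1}u_s\,d\theta,
\quad\mbox{and hence}\quad
H(s)\asymp\int_{\varepsilon B}Wu_s\,d\theta .
\end{equation}
Fatou's lemma and Lemma \ref{random} give $\mathcal I\le C\sup_sH(s)$.

Conversely, let $\lambda:=(1-s)/s$, so that $1-s\Phi=s(\lambda+\Psi)$. Since $\re\Psi\ge0$,
\[
s\,u_s=\frac{\lambda+\re\Psi}{|\lambda+\Psi|^2}\le\re\frac1\Psi+\frac\lambda{(\lambda+\re\Psi)^2}
=\re\frac1\Psi+\lambda\int_0^\infty t\,e^{-\lambda t-t\re\Psi}dt .
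\]
Multiply by $W$ and integrate over $\varepsilon B$. By Lemma \ref{random} and \eqref{conc2}, the last term contributes at most $C\lambda\int_0^\infty e^{-\lambda t}dt=C$. Thus $H(s)\le C(\mathcal I+1)$.

The walk $M$ is transient if and only if $G_s(B)$ is bounded. For this quantity, take $z=0$ in \eqref{GH} and repeat the argument with $1$ in place of $W$.
\end{proof}

The quantity $h_n$ involves both halves of $E_z$, although the run $z$ leads towards the origin from only one of them. The next lemma shows that the other half is harmless. We prove it after the theorem. Put $r:=\rho+3$ and $A_n:=A_n(0,r)$.

\begin{lem}[one-sided and two-sided tubes]\label{onesided}
For all $n\ge2$,
\[
h_n\le C\big(\PP(A_n)+\PP(A_{n+1})+n^{-5/4}\log n\big).
\]
\end{lem}

\begin{theo}[criterion in the plane]\label{plane}
Let $d=2$. The persistent random walk $S$ is recurrent if
\[
\mathcal I=\int_{|\theta|\le\varepsilon}W(\theta)\,\re\frac1{\psi(\theta)}\,d\theta=\infty,
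\]
and it is transient otherwise.
\end{theo}

This completes the classification, which is summarized in Table \ref{table}.

\begin{table}[ht]
\centering\renewcommand\arraystretch{1.3}
\begin{tabular}{|l|c|c|}
\hline
&Recurrent&Transient\\\hline
$d=1$, $\nu(z^+)$ or $\nu(z^-)$ finite&$\mathbf d_S=0$&$\mathbf d_S\ne0$\\\hline
$d=1$, $\nu(z^+)=\nu(z^-)=\infty$&$J_+=J_-=\infty$&$J_+\wedge J_-<\infty$\\\hline
$d=2$&$\mathcal I=\infty$&$\mathcal I<\infty$\\\hline
$d\ge3$&never&always\\\hline
\end{tabular}
\caption{The type of $S$ in terms of the stationary law of a run.}\label{table}
\end{table}

\subsubsection*{Example of integrable runs}

{\it
If $\nu(|z|)<\infty$, then $W\asymp1$ near the origin. The criterion reduces to the classical integral test for the random walk with step law $\nu$, and $S$ has the same type as $M$. The weight $W$ therefore matters only when the runs have infinite mean.}

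\begin{proof}[Proof of Theorem \ref{plane}]
Multiply \eqref{union} by $s^{n+1}$ and sum over $n$. By \eqref{cover}, \eqref{occ} and the inclusion $B\subset E_z$,
\begin{equation}\label{upper}
\sup_y\sum_{n\ge1}s^n\,\PP(A_n(y,R))\le C_R\,H(s).
\end{equation}
If $\mathcal I<\infty$, the right-hand side is bounded by Lemma \ref{green}. Each ball then meets finitely many cycles, and $S$ is transient.

Suppose $\mathcal I=\infty$, and let $N_s:=\sum_{n\ge1}s^n\one_{A_n}$. Lemma \ref{onesided} gives $H(s)\le C(1+\E N_s)$. Hence $\E N_s\to\infty$ as $s\to1$, by Lemma \ref{green}. Conditioning on the first $m$ cycles and applying \eqref{upper} with $y=-M_m$, we find for $s$ close to one
\[
\E N_s^2\le2\sum_{m\ge1}s^m\,\E\Big[\one_{A_m}\sum_{n\ge m}s^{n-m}\one_{A_n}\Big]\le2\,\E N_s\,(1+CH(s))\le C(\E N_s)^2 .
\]
By the Paley--Zygmund inequality, $\PP(N_s\ge\frac12\E N_s)\ge c$. Letting $s\to1$ gives $\PP(A_n\ i.o.)>0$. This event is invariant under finite permutations of the cycles, so it has probability one by the Hewitt--Savage law. Thus $\liminf|S_t|\le r$ \emph{a.s.}
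\end{proof}

For Lemma \ref{onesided} we need the relative deviation inequality of Vapnik and Chervonenkis; see \cite{AST} or \cite[Theorem 5.1]{BBL}. Let $\mathcal G$ be a countable class of measurable sets which cuts at most $m(n)$ subsets out of any $n$ points. Let $P_n$ be the empirical measure of $n$ independent samples from a law $P$. Then, for $\eta>0$,
\begin{equation}\label{VC}
\PP\Big(\exists\,\Gamma\in\mathcal G:\ P(\Gamma)-P_n(\Gamma)>\eta\sqrt{P(\Gamma)}\Big)\le4\,m(2n)\,e^{-n\eta^2/4}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{onesided}]
If $|z|\le\rho$, then $E_z\subset rB$, so $\mu_n(E_z)\le\PP(A_n)$. For $|z|>\rho$ we use \eqref{cyc} and \eqref{tubes}. This gives
\[
h_n\le\PP(A_n)+C\,\PP\big(M_n\in T_1(-Z^*_{n+1})\big)+C\,\PP\big(M_n\in T_1(Z^*_{n+1})\big).
\]
The long run of a simple cycle starts within distance $\rho$ of the start of the cycle, and ends within distance $\rho$ of its end. Therefore
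\begin{equation}\label{incl}
\{M_n\in T_1(-Z^*_{n+1})\}\subset A_{n+1}
\quad\mbox{and}\quad
\{M_n\in T_3(Z^*_n)\}\subset A_n .
\end{equation}
Both inclusions also hold for cycles which are not simple, since then $Z^*=0$. It remains to bound $\PP(M_n\in T_1(Z_{n+1}^*))$. We do so by replacing the fresh run $Z^*_{n+1}$ with one of the runs already made.

\smallskip
\emph{1) Exchangeability.} For $x\in\R^2$, let $\bar x$ be the point of $\Z^2$ obtained by rounding the coordinates, and let $\Gamma_x:=\{z:\bar x\in T_2(z)\}$. Then
\[
x\in T_1(z)\ \Longrightarrow\ z\in\Gamma_x\ \Longrightarrow\ x\in T_3(z).
\]
Set
\[
q(x):=\PP(Z^*\in\Gamma_x)\quad\mbox{and}\quad q_n(x):=\frac1n\sum_{i=1}^n\one_{Z_i^*\in\Gamma_x}.
\]
The probability to be bounded is at most $\E q(M_n)$. On the other hand, $M_n$ is a symmetric function of the first $n$ cycles, so \eqref{incl} gives
\begin{equation}\label{exch}
\E q_n(M_n)=\PP(Z_n^*\in\Gamma_{M_n})\le\PP(A_n).
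\end{equation}

\emph{2) Uniform comparison of $q$ and $q_n$.} The set $\Gamma_x$ consists of the points $z$ such that $[0,z]$ meets the disc $\bar x+2B$. It is the whole plane if this disc contains $0$. Otherwise it is the union of the disc with an intersection of three half-planes, bounded by the two tangents from $0$ and by the line through the points of tangency. Discs and half-planes cut $O(n^3)$ subsets out of $n$ points, so the countable class $\{\Gamma_x\}$ has $m(n)\le Cn^{12}$.

Apply \eqref{VC} with $\eta^2:=56\log(n)/n$. Outside an event of probability $O(n^{-2})$, we have $q\le q_n+\eta\sqrt q$ everywhere, and thus $q\le2q_n$ wherever $q>4\eta^2$. By \eqref{exch},
\begin{equation}\label{almost}
\E q(M_n)\le2\,\PP(A_n)+\E\big[q(M_n)\wedge4\eta^2\big]+Cn^{-2}.
\end{equation}

\emph{3) The error term.} Let $b_n:=\sup\{a\ge1:\tail(a)\ge n^{-1/2}\}$. By left continuity, $\tail(b_n)\ge n^{-1/2}$. If $z\in\Gamma_x$, then $x\in4E_z\subset4\br zB$. Also $\br{Z^*}>b_n$ forces $Z^*\ne0$. Hence \eqref{cyc} gives
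\[
\E\big[q(M_n)\wedge4\eta^2\big]\le4\eta^2\mu_n(4b_nB)+C\int_{\br z>b_n}\mu_n(4E_z)\,\nu(dz).
\]
By \eqref{conc1} with $\Lambda=b_n\mathrm{Id}$, we have $\mu_n(4b_nB)\le Cn^{-1/4}$. In the integral $\tail(\br z)<n^{-1/2}$, so \eqref{conc2} and \eqref{rank} bound it by $Cn^{-5/4}$. Inserting these estimates into \eqref{almost} proves the lemma.
\end{proof}

\begin{rem}
For a nearest-neighbour walk on $\Z^2$, let $\mathcal R$ be the set of sites which are a.s. visited infinitely often. By the Hewitt--Savage law, every other site is a.s. visited finitely often, so $\mathcal R\neq\emptyset$ when $\mathcal I=\infty$. Conditioning on the first cycle shows that $\mathcal R$ is invariant under the group generated by the support of $Y$. If this group is $\Z^2$, recurrence therefore means that every site is visited infinitely often, as in \cite{CLLO}.
\end{rem}

\section{Series criteria and perturbation results}\label{perturb}

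In this section $d=2$.

\subsection{Criterion in terms of the persistence times}

Consider a nearest-neighbour walk on $\Z^2$, so that $\nu$ is carried by the positive integer multiples of $\pm e_1,\pm e_2$. Let $(Z^{(1)},Z^{(2)})$ have law $\nu$. For $j=1,2$, introduce the truncated moments
\[
w_j(n):=\E\big[|Z^{(j)}|;|Z^{(j)}|\le n\big],\quad
V_j(n):=\E\big[(|Z^{(j)}|\wedge n)^2\big],\quad
\mathbf d_j(n):=\E\big[\sgn(Z^{(j)})\,(|Z^{(j)}|\wedge n)\big],
\]
and put
\[
Q(m,n):=n^2V_1(m)+m^2V_2(n),\qquad
\Delta(m,n):=mn\big(n|\mathbf d_1(m)|-m|\mathbf d_2(n)|\big).
\]
These quantities are explicit for a comb which turns with probability $\alpha_k^\ell$ after $k$ steps in direction $\ell$. Indeed, if $\pi_\ell$ is the stationary frequency of runs in that direction,
\[
\nu(\{k\ell:k\ge n\})=\pi_\ell\prod_{k<n}(1-\alpha_k^\ell).
\]
The monotonicity assumed below holds, for instance, when each sequence $(\alpha_k^\ell)$ is eventually non-increasing.

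\begin{prop}[series criterion]\label{series}
Suppose that $p_j(k):=\PP(|Z^{(j)}|=k)$ is eventually non-increasing for $j=1,2$. Then $S$ is recurrent if and only if
\[
K:=\sum_{m,n\ge1}\big(w_1(m)+w_2(n)\big)\,\frac{Q(m,n)}{Q(m,n)^2+\Delta(m,n)^2}=\infty .
\]
The same series without the factor $w_1(m)+w_2(n)$ decides the recurrence of $M$.
\end{prop}

\begin{proof}
Here $\psi(\theta)=\psi_1(\theta_1)+\psi_2(\theta_2)$, with $\psi_j(u):=\E[1-e^{iuZ^{(j)}}]$. Let $m$ be large and $\frac1{m+1}<|u|\le\frac1m$. Put $v:=m^{-2}\sum_{k\le m}k^2p_j(k)$. Elementary bounds on the cosine give $cv\le\re\psi_j(u)\le2V_j(m)/m^2$. By Abel summation and monotonicity,
\[
\Big|\sum_{k>m}p_j(k)\cos(ku)\Big|\le Cm\,p_j(m)\le Cv .
\]
Hence $\sum_{k>m}p_j(k)\le C\re\psi_j(u)$. Moreover $|\sin(k|u|)-(k\wedge m)/m|\le C(k\wedge m)^2/m^2$ for all $k\ge1$. We obtain
\[
\re\psi_j(u)\asymp\frac{V_j(m)}{m^2}
\quad\mbox{and}\quad
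\im\psi_j(u)=-\sgn(u)\frac{\mathbf d_j(m)}m+O\Big(\frac{V_j(m)}{m^2}\Big).
\]
The conditions $\frac1{m+1}<|\theta_1|\le\frac1m$ and $\frac1{n+1}<|\theta_2|\le\frac1n$ define four rectangles, each of area comparable to $(mn)^{-2}$. For large $m$ and $n$ we have on them $W\asymp w_1(m)+w_2(n)$ and
\[
\re\frac1\psi\asymp\frac{(mn)^2\,Q}{Q^2+(mn)^2\big(n\mathbf d_1(m)\pm m\mathbf d_2(n)\big)^2},
\]
where the sign is that of $\theta_1\theta_2$. Their total contribution to $\mathcal I$ is thus comparable to the general term of $K$. Finally, each row and each column of $K$ is summable, because $Q\ge c(m^2+n^2)$ and $\sum_nw_j(n)/n^2\le2$. We conclude by Theorem \ref{plane} for $S$, and by Lemma \ref{green} for $M$.
\end{proof}

\begin{prop}[isotropic case]\label{iso}
Suppose that $\nu$ is the law of $\tau\ell$, where $\ell$ is uniform on $\{\pm e_1,\pm e_2\}$ and independent of $\tau$, as for a DRRW. Suppose that $\PP(\tau=k)$ is eventually non-increasing. With $\Theta(n):=\E[\tau\wedge n]$ and $V(n):=\E[(\tau\wedge n)^2]$,
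\[
S\mbox{ is recurrent}\iff\sum_{n\ge1}\frac{\Theta(n)}{nV(n)}=\infty,
\qquad
M\mbox{ is recurrent}\iff\sum_{n\ge1}\frac1{nV(n)}=\infty .
\]
\end{prop}

\begin{proof}
Here $\Delta=0$, and by symmetry we may sum over $n\ge m$ only. Since $V(n)/n^2$ is non-increasing, $Q(m,n)\asymp n^2V(m)$ in this range. It remains to note that $w_1(m)\le w_2(n)$, and that
\[
\sum_{n\ge m}\frac{w_2(n)}{n^2}\asymp\E\Big[\frac\tau{\tau\vee m}\Big]=\frac{\Theta(m)}m
\quad\mbox{and}\quad
\sum_{n\ge m}\frac1{n^2}\asymp\frac1m .\qedhere
\]
\end{proof}

\subsubsection*{Example of a recurrent DRRW with a transient embedded walk}

{\it
As in \cite{SW}, we mix uniform laws on rapidly growing scales. Let $x_1:=2$ and $x_{k+1}:=\lceil x_k\exp(x_k/k^2)\rceil$. By induction, $x_k\ge k^2$ and $x_{k+1}\ge e\,x_k$. With probability proportional to $1/x_k$, let $\tau$ be uniform on $\{1,\dots,x_k\}$. Its masses are non-increasing, and for $x_k\le n<x_{k+1}$,
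\[
\Theta(n)\asymp k\quad\mbox{and}\quad V(n)\asymp x_k+\frac{n^2}{x_{k+1}} .
\]
Splitting the sum at $\sqrt{x_kx_{k+1}}$, we get
\[
\sum_{x_k\le n<x_{k+1}}\frac1{nV(n)}\asymp\frac1{x_k}\log\frac{x_{k+1}}{x_k}\asymp\frac1{k^2}.
\]
The two series of Proposition \ref{iso} behave like $\sum1/k$ and $\sum1/k^2$. Hence $S$ is recurrent while $M$ is transient.}

\subsection{Stable and unstable perturbations}

\begin{prop}[stable perturbations]
Two planar walks satisfying Assumption \ref{A}, with stationary laws $\nu$ and $\tilde\nu$, have the same type in each of the following cases:
\begin{enumerate}
\item[1)] $\nu$ and $\tilde\nu$ are invariant under $z\mapsto-z$, and $\nu\asymp\tilde\nu$;
\item[2)] $\int|z|^2\,|\tilde\nu-\nu|(dz)<\infty$ and $\int z\,(\tilde\nu-\nu)(dz)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case, $\psi$ and $\tilde\psi$ are real and comparable, and $W\asymp\widetilde W$. In the second case, $|\psi-\tilde\psi|\le C|\theta|^2$. By Lemma \ref{random}, $\re\psi\asymp\re\tilde\psi$ and $|\psi|\asymp|\tilde\psi|$ near the origin. Moreover $W-\widetilde W$ is bounded, and both weights exceed $1/2$ near the origin. In both cases Theorem \ref{plane} applies.
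\end{proof}

On the line, when both persistence times have infinite mean, changing finitely many transition probabilities within $(0,1)$ never changes the type \cite[Proposition 4.2]{CLLO}. This is no longer true in the plane.

\subsubsection*{Example of a single transition changing the type}

{\it
Take the recurrent DRRW of the previous example, for which $\E\tau=\infty$. Replace $\alpha_1^{e_1}$ by any other number in $(0,1)$. The chain of directions is unchanged, and the tail of the eastward runs is multiplied by a constant $\beta\ne1$ from rank two onwards. Hence
\[
\mathbf d_1(m)=\frac{\beta-1}4\,(\Theta(m)-1)\quad\mbox{and}\quad\mathbf d_2=0 .
\]
For $m\ge2$ we get $|\Delta|\ge c\,mn^2$ and $Q\ge c\,m^2$. Since $w_j(n)\le C\Theta(n)\le C\log(n+1)$, the general term of $K$ is at most
\[
C\,\frac{\log(m+n)}{m(m+n^2)}\le C\,\frac{\log(m+n)}{m^{5/4}\,n^{3/2}} .
\]
The row $m=1$ is summable as well. So $K<\infty$, and the perturbed walk is transient.}

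\end{document}
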